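\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{section}

\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
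\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sc}{\mathbb S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fM}{\mathfrak M}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\RG}{\mathbf R\Gamma}

\begin{document}

\title[Powers of an ideal of maximal minors]{The powers of the ideal of maximal minors of a matrix which is annihilated by linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=K[T_1,\dots,T_f]$ and let $\Psi$ be an $f\times g$ matrix of linear forms with $[T_1\ \cdots\ T_f]\Psi=0$. Kustin, Polini, and Ulrich resolved the ideal $I=I_g(\Psi)$ when its height is $f-g$. We treat every power $I^k$, in every characteristic, under height conditions on the minors of $\Psi$ which reduce to theirs for $k=1$ and cannot be lowered in general. We prove that $I^k$ has a linear resolution. The same proof allows the vector to be replaced by any matrix of linear forms which is surjective on the punctured spectrum. Under slightly stronger conditions, which hold for general $\Psi$, we find the Betti numbers and projective dimension of $I^k$, decide when $I^k$ is unmixed, and prove that the Rees algebra of $I$ is Cohen-Macaulay and of fiber type. We also resolve $I^k$ and $I^k:(T_1,\dots,T_f)$ when $T_1,\dots,T_f$ is a regular sequence in a Noetherian ring and the analogous conditions hold on its blowup.
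\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Kustin, Polini, and Ulrich \cite{KPU} found a family of determinantal ideals which have linear resolutions even though their grade is not the generic one. A linear resolution of an ideal does not control the powers of the ideal. Indeed, \cite[Sect.~3]{BCV} contains ideals of maximal minors, of generic grade, whose squares do not have linear resolutions. In this paper we extend the theorem of \cite{KPU} from the ideal to all of its powers. For matrices of linear forms we also pass from one relation on the rows to any number of relations.

We recall the theorem. Let $T_1,\dots,T_f$ be a regular sequence in a Noetherian ring $R$, let $\ft=(T_1,\dots,T_f)$, and let $\Psi$ be an $f\times g$ matrix with
$$[T_1\ \cdots\ T_f]\,\Psi=0.$$
Put $I=I_g(\Psi)$ and $\delta=f-g$, and suppose $1\le\delta\le\grade I$. In \cite[Thms.~2.5 and 2.7]{KPU} the ideals $I$ and $I:\ft$ are resolved by complexes which specialize. The projective dimension of $R/I$ is $f-1$ for $\delta$ even and $f$ for $\delta$ odd, and $I$ is grade unmixed for $\delta$ even. If $R$ is a polynomial ring and all entries are linear, then the minimal resolution of $I$ is linear and the Hilbert series is known. These facts are used in \cite{KPU2} to find the equations of blowup algebras.

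Our first theorem gives resolutions of $I^k$ and $I^k:\ft$ for every $k$. These resolutions specialize from the generic case, and we list their modules when $R$ contains $\mathbb Q$. The hypothesis is a set of grade conditions on the blowup of $\ft$.

The results are strongest for a polynomial ring $R$ in $N$ variables over a field. Here we let $\Psi$ be a matrix of linear forms which is annihilated by an $h\times f$ matrix $\tau$ of linear forms, where $\tau$ is surjective on the punctured spectrum. Put $c=f-h-g$. We prove that $I^k$ has a linear resolution provided
\begin{equation}\label{intro}
\min\{jc+1,\,N-1\}\le \hgt I_{g-j+1}(\Psi)\quad\text{for }1\le j\le\min\{k,g\}.
\end{equation}
For $\tau=[T_1\ \cdots\ T_f]$ and $k=1$, condition (\ref{intro}) is exactly the hypothesis of \cite{KPU}. An example shows that neither $jc+1$ nor $N-1$ can be lowered. If (\ref{intro}) holds with $N$ in place of $N-1$, then we obtain all Betti numbers of $I^k$. When $\tau=[T_1\ \cdots\ T_f]$, the parity rule of \cite{KPU} turns out to be special to the first power: if $2\le g$ and $3\le\delta$, then $R/I^k$ has depth zero for all $2\le k$. In spite of this, the Rees algebra and the special fiber ring of $I$ are Cohen-Macaulay. We also answer the question in \cite[Ex.~4.4(c)]{KPU} by showing that the Betti numbers of the unmixed part of $I$ are not determined by $f$ and $g$.

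Two other lines of work are close to ours. The first concerns $k=1$. Migliore, Nagel, and Peterson \cite{MNP} found the cohomology and a resolution of the degeneracy locus of several sections of $\ker\tau$, over a graded Gorenstein ring, when $I_h(\tau)$ has generic grade. A different family of linearly resolved ideals of maximal minors has recently been found in \cite{RSWY}. The second line concerns $h=0$, where there is no relation on the rows. Akin, Buchsbaum, and Weyman \cite[Thm.~5.4]{ABW1} resolved $I^k$ when $jc+1\le\grade I_{g-j+1}(\Psi)$ for all $j$. Bruns, Conca, and Varbaro \cite[Thm.~3.7]{BCV} proved that $I$ has linear powers and is of fiber type when $I$ has generic height and the bounds $\min\{jc+1,N\}$ hold; see also \cite{CP}. So (\ref{intro}) weakens their hypothesis for linear powers even when $h=0$. For $h=0$, the Rees algebra is known to be Cohen-Macaulay under the conditions of \cite{ABW1} by Eisenbud and Huneke \cite{EH}, and when $c=1$ by Morey and Ulrich \cite{MU}. The theorems for $h=0$ do not apply to the ideals of \cite{KPU}, whose height is too small.

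Our approach is to regard $\Psi$ as a map into the vector bundle $\ker\tau$, where it does have generic grade. A Schur complex of this map resolves the sheaf associated to $I^k$. Locally this is a version of \cite[Thm.~5.4]{ABW1}; the acyclicity of Schur complexes is studied in general in \cite{AT}. The main observation is that, after dualizing, each term of the complex is built from Schur functors of $\operatorname{coker}\tau^*$, and these have linear resolutions of their own. We recover $I^k$ from its sheaf by a diagram chase of the kind introduced by Gruson, Lazarsfeld, and Peskine \cite{GLP} and applied to powers of ideals in \cite{EHL}. The free resolutions come from the Kempf-Lascoux-Weyman technique \cite[Ch.~5]{W}, and the local cohomology of the Rees algebra is handled in the manner of Hyry \cite{H}.

Section~\ref{results} contains the statements of Theorems~\ref{A}, \ref{B}, and \ref{C}, and Section~\ref{prelim} collects the facts that we quote. The complex of vector bundles on which everything rests is built in Section~\ref{complex}. We prove Theorem~\ref{A} in Section~\ref{resolutions} and Theorem~\ref{B} in Section~\ref{betti}. The two examples mentioned above are in Section~\ref{examples}. Theorem~\ref{C} is proved in Section~\ref{blowup}.

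\section{Main results.}\label{results}

Throughout, $k$ is a positive integer. We work with two sets of data. The first is that of \cite{KPU}, except that we omit the case $\delta=1$, where $I$ is a principal ideal times $\ft$.

\begin{data}\label{dataA}
Let $R$ be a commutative Noetherian ring and $\ft=(T_1,\dots,T_f)$ be an ideal of grade at least $f$. Let $\Psi$ be an $f\times g$ matrix over $R$ with $[T_1\ \cdots\ T_f]\Psi=0$. Put $I=I_g(\Psi)$, $\delta=f-g$, and $c=\delta-1$, and assume that $g$ and $c$ are positive.

The Koszul complex on $T_1,\dots,T_f$ is acyclic, so column $l$ of $\Psi$ is $A_l[T_1\ \cdots\ T_f]^{\rm t}$ for some alternating matrix $A_l$. In the {\it generic case}, the $T_i$ and the entries above the diagonal of the $A_l$ are the variables of a polynomial ring $U$ over $\mathbb Z$, and we write $I_U$ and $\ft_U$ for $I$ and $\ft$. A choice of $A_1,\dots,A_g$ makes $R$ a $U$-algebra.
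\end{data}

\begin{hypothesis}\label{hypA}
For $1\le i\le f$ and $1\le j\le\min\{k,g\}$, the ideal $I_{g-j+1}(\Psi/T_i)$ of the ring $R[\ft/T_i]$ has grade at least $jc+1$.
\end{hypothesis}

Remark~\ref{compare} compares this hypothesis with that of \cite{KPU}. The notation for Schur functors is explained in \ref{schur}.

\begin{theorem}\label{A}
Assume Data~{\rm\ref{dataA}} and Hypothesis~{\rm\ref{hypA}}, and let $\epsilon$ be $0$ or $1$.
\begin{enumerate}[\rm(a)]
\item If $\mathbb F$ is a free resolution of $I_U^k:\ft_U^\epsilon$ over $U$, then $\mathbb F\otimes_UR$ is a free resolution of $I^k:\ft^\epsilon$. In particular, $I^k$ and $I^k:\ft$ have finite free resolutions.
\item If $R$ contains $\mathbb Q$, then $I^k:\ft^\epsilon$ has a free resolution $\mathbb M^{k,\epsilon}$ which is the direct sum of the modules
$$\Sc_\sigma(R^f)\otimes\Sc_{\nu'}(R^g),\quad\text{placed in position }|\gamma|-|\alpha|+|\nu|-q.$$
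There is one summand for each triple $(\nu,\gamma,q)$ such that
\begin{enumerate}[\rm(i)]
\item $\nu=(\nu_1,\dots,\nu_c)$ is a partition with $\nu_1\le\min\{k,g\}$,
\item $\gamma=(\gamma_1,\dots,\gamma_{f-1})$ is a partition obtained from $\alpha=(k-\nu_c,\dots,k-\nu_1,0^g)$ by adding $0$ or $1$ to each entry, and
\item $0\le q\le f-1$ and the following sequence is non-increasing:
$$\sigma=(\gamma_1-1,\dots,\gamma_q-1,\ k-\epsilon-|\nu|+q,\ \gamma_{q+1},\dots,\gamma_{f-1}).$$
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{data}\label{dataB}
Let $R=K[T_1,\dots,T_N]$ be a standard graded polynomial ring over a field, with $2\le N$, and let $\fm=(T_1,\dots,T_N)$. Let $\tau$ and $\Psi$ be matrices of linear forms, of sizes $h\times f$ and $f\times g$, with $\tau\Psi=0$. Assume that $h=0$ or that $I_h(\tau)$ is $\fm$-primary. Put $I=I_g(\Psi)$, $c=f-h-g$, and $\delta=c+1$, and assume that $g$ and $c$ are positive. The {\it vector case} is the case $N=f$ and $\tau=[T_1\ \cdots\ T_f]$.

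Define Laurent polynomials $\phi_i(t)$ and integers $a_{k,l}$ by
$$\sum_{i}\phi_i(t)u^i=\frac{(1+u)^f}{(1+tu)^h(1+t^{-1}u)^g},\qquad
\sum_la_{k,l}t^l=t^{kh}\det\big[\phi_{c-i+j}(t)\big]_{1\le i,j\le k},$$
where $\phi_i=0$ for $i<0$. Reading binomial coefficients as polynomials in $m$, put
$$P_k(m)=\sum_la_{k,l}\binom{m+l+N-1}{N-1}.$$
\end{data}

\begin{hypotheses}\label{hypB}
For Data~\ref{dataB} we consider two conditions:
\begin{align*}
({\rm H}_k)\qquad&\min\{jc+1,\,N-1\}\le\hgt I_{g-j+1}(\Psi)&&\text{for }1\le j\le\min\{k,g\},\\
({\rm H}_k^+)\qquad&\min\{jc+1,\,N\}\le\hgt I_{g-j+1}(\Psi)&&\text{for }1\le j\le\min\{k,g\}.
\end{align*}
\end{hypotheses}

\begin{theorem}\label{B}
Assume Data~{\rm\ref{dataB}}.
\begin{enumerate}[\rm(a)]
\item If $({\rm H}_k)$ holds, then $I^k$ has a $kg$-linear resolution and $I^k=\fm^{kg}\cap(I^k:\fm^\infty)$.
\item If $({\rm H}_k^+)$ holds, then $\dim_K[I^k]_{kg+m}=P_k(m)$ for $0\le m$, the module $(I^k:\fm)/I^k$ is isomorphic to $K(1-kg)^{P_k(-1)}$, and the Betti numbers of $I^k$ are
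$$\beta_i(I^k)=\sum_{m=0}^i(-1)^m\binom N{i-m}P_k(m).$$
\item In the vector case, if $({\rm H}_k^+)$ holds, then
$$\pd_RR/I^k=\begin{cases}f-1,&\text{if $\delta$ is even and at least one of $k$, $g$, $\delta-1$ is $1$,}\\ f,&\text{otherwise.}\end{cases}$$
\item In the vector case, assume $2\le g$, $\delta\le\hgt I$, and $\min\{jc+2,f\}\le\hgt I_{g-j+1}(\Psi)$ for $2\le j\le\min\{k,g\}$. Then the unmixed part of $I^k$ is $I^k:\fm^\infty$. The ideal $I^k$ is unmixed if and only if either $\delta=2$, or $k=1$ and $\delta$ is even.
\end{enumerate}
\end{theorem}

Let $\cR=\bigoplus_kI^k$ be the Rees algebra and $\cF=\bigoplus_k[I^k]_{kg}$ be the special fiber ring of $I$.

\begin{theorem}\label{C}
Assume Data~{\rm\ref{dataB}} and $({\rm H}_g^+)$.
\begin{enumerate}[\rm(a)]
\item The ideal $I$ is of fiber type: the kernel of $R\otimes_K\cF\to\cR$ is generated by the linear syzygies of $I$.
\item The ring $\cR$ is Cohen-Macaulay.
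\item If $N\le cg+1$, then $\cF$ is Cohen-Macaulay of dimension $N$. If $N\le cg$ and $K$ is infinite, then the reduction number of $I$ is $N-\lceil N/g\rceil$.
\item In the vector case $\cF$ is always Cohen-Macaulay. If, in addition, $2\le g$, $3\le\delta$, and $K$ is infinite, then the reduction number of $I$ is $f-\lceil f/g\rceil$.
\end{enumerate}
\end{theorem}

\begin{remarks}\label{rem}
\begin{enumerate}[\rm(a)]
\item In the vector case, $({\rm H}_k^+)$ is the same as Hypothesis~\ref{hypA}, and each of $({\rm H}_1)$ and $({\rm H}_1^+)$ says that $\delta\le\hgt I$.
\item Let $\cE$ be the kernel of $\tau:\cO^f\to\cO(1)^h$ on $\PP^{N-1}$. The columns of $\Psi$ are sections of $\cE(1)$. The $(g+c)\times g$ matrices of rank at most $g-j$ have codimension $j(c+j)$. So if $K$ is infinite and $\cE(1)$ is globally generated, then a dimension count gives $\min\{j(c+j),N\}\le\hgt I_{g-j+1}(\Psi)$ for general $\Psi$, and all of the height conditions above hold for all $k$. This applies in the vector case, where $\cE(1)=\Omega(2)$. It also applies when $\cE(1)=\Omega(2)^h\oplus\cO(1)^s$.
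\item The height conditions also hold for all $k$ whenever $\operatorname{Proj}R/I$ is a local complete intersection of codimension $\delta$. Indeed, at a point where $\Psi$ has rank $g-j$, the Eagon-Northcott complex shows that $I$ needs $\binom{c+j}j$ generators, so $j\le1$.
\item For $2\le k$ we do not give closed formulas for the differentials of $\mathbb M^{k,\epsilon}$, and we do not determine $I^k:\fm^\infty$ in degrees below $kg-1$.
\end{enumerate}
\end{remarks}

\section{Notation, conventions, and preliminary facts.}\label{prelim}

\begin{chunk}
The unit ideal has infinite grade, and $[M]_d$ is the component of degree $d$ of a graded module $M$. We use the acyclicity lemma of Peskine and Szpiro in this form. A complex $0\to F_\ell\to\dots\to F_0$ of finite free modules over a Noetherian local ring of depth at least $\ell$ is acyclic if it is acyclic on the punctured spectrum.
\end{chunk}

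\begin{chunk}\label{schur}
Partitions may have zero entries. We write $|\lambda|$ for the size of $\lambda$, $\lambda'$ for its transpose, and $(k^c)$ for the partition with $c$ parts equal to $k$. The Schur functor $\Sc_\lambda$ is normalized by $\Sc_{(d)}=\Sym^d$ and $\Sc_{(1^d)}=\bw^d$. Negative entries are interpreted by twisting with a power of the determinant. The Weyl functors are denoted by $\mathbb W$.

Let $\psi:\mathcal P\to\cE$ be a map of vector bundles. The Schur complex $\Sc_\lambda\psi$ is a complex of vector bundles whose formation commutes with base change. The following facts hold in all characteristics; see \cite[Sect.~V.1]{ABW2} and \cite[Sect.~2.4]{W}.
\begin{enumerate}[\rm(a)]
\item The complex $\Sc_\lambda\psi$ is a quotient of $\bigotimes_i\bw^{\lambda_i'}\psi$, where $\bw^d\psi$ has $\bw^{d-p}\cE\otimes D_p\mathcal P$ in position $p$.
\item The term in position $p$ has a natural filtration with quotients $\Sc_\alpha\cE\otimes\mathbb W_{\lambda'/\alpha'}\mathcal P$, for $\alpha\subseteq\lambda$ with $|\lambda|-|\alpha|=p$. The map in (a) induces the canonical surjection from $\bigotimes_i(\bw^{\alpha_i'}\cE\otimes D_{\lambda_i'-\alpha_i'}\mathcal P)$ onto this quotient. The quotient is zero if some $\lambda_i-\alpha_i$ exceeds the rank of $\mathcal P$.
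\item If $\psi=\psi_1\oplus\psi_2$ is a map of free modules and $\psi_2$ is an isomorphism, then $\Sc_\lambda\psi$ is the direct sum of $\Sc_\lambda\psi_1$ and a split exact complex. In particular, if $\psi$ is locally a split injection, then $\Sc_\lambda\psi$ resolves $\Sc_\lambda(\operatorname{coker}\psi)$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{dual}
If $\cE$ has rank $r$ and $\alpha=(\alpha_1,\dots,\alpha_r)$ is a partition with $\alpha_1\le k$, then
$$\Sc_\alpha\cE\otimes(\det\cE^*)^{k}\cong\Sc_{(k-\alpha_r,\dots,k-\alpha_1)}(\cE^*).$$
This isomorphism is induced by the isomorphisms $\bw^d\cE\otimes\det\cE^*\cong\bw^{r-d}\cE^*$, one for each of the $k$ columns. Indeed, the two sides are the direct image of the same line bundle on the flag bundle of $\cE$, and the canonical surjections from products of exterior powers are given by multiplication of sections. See \cite[Chs.~2--4]{W}.
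\end{chunk}

\begin{chunk}
Let $X$ be a Noetherian scheme with a line bundle $\cO(1)$. We call a coherent sheaf $\cG$ {\it $0$-regular} if $H^q(\cG(m))=0$ whenever $1\le q$ and $-q\le m$. An extension of $0$-regular sheaves is $0$-regular. On projective space over a field this is the usual notion, and it implies that $\bigoplus_{0\le m}H^0(\cG(m))$ has a linear resolution.
\end{chunk}

The next lemma is a form of the chase in \cite{GLP}.

\begin{lemma}\label{chase}
Let $0\to\cC_\ell\to\dots\to\cC_0\to\cG\to0$ be a complex of coherent sheaves on $X$ which is exact at $\cG$, and exact everywhere outside a finite set of closed points. Assume that each $\cC_p(p)$ is $0$-regular.
\begin{enumerate}[\rm(a)]
\item The sheaf $\cG$ is $0$-regular, and $H^0(\cC_0(m))\to H^0(\cG(m))$ is onto for $0\le m$.
\item If the complex is exact, then $H^0(\cC_1(1))\to H^0(\cC_0(1))\to H^0(\cG(1))$ is exact.
\end{enumerate}
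\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the kernel of $\cC_0\to\cG$ and $\mathcal B\subseteq\mathcal Z$ be the image of $\cC_1$. By induction on $\ell$, assertion (a) holds for the complex $\dots\to\cC_2(1)\to\cC_1(1)\to\mathcal B(1)\to0$. The sheaf $\mathcal Z/\mathcal B$ has no higher cohomology in any twist, so $\mathcal Z(1)$ is $0$-regular. Thus $H^{q+1}(\mathcal Z(m))=0$ for $0\le q$ and $-q\le m$. Now (a) follows from the cohomology sequence of $0\to\mathcal Z\to\cC_0\to\cG\to0$. In (b) we have $\mathcal Z=\mathcal B$, and $H^0(\cC_1(1))$ maps onto $H^0(\mathcal B(1))$.
\end{proof}

\section{The complex $\cC^k$.}\label{complex}

Both sets of data in Section~\ref{results} lead to the following situation.

\begin{data}\label{dataX}
Let $X$ be a Noetherian scheme with a line bundle $\cO(1)$ such that $\cO_X$ is $0$-regular. Let $\tau:\cO^f\to\cO(1)^h$ be a surjection whose kernel $\cE$ has rank $g+c$, with $g$ and $c$ positive, and put $\cQ=\cE^*$. Let $\psi:\cO(-1)^g\to\cE$ be a map and $\cI$ be its ideal sheaf of maximal minors. Since $\cE$ is a subbundle of $\cO^f$, the map $\psi$ has the same ideals of minors as the $f\times g$ matrix $\cO(-1)^g\to\cO^f$. For $x\in X$, let $j(x)$ be the dimension of the kernel of $\psi\otimes\kappa(x)$.
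\end{data}

\begin{definition}
Let $\cC^k=\Sc_{(k^c)}\psi\otimes(\det\cQ)^k$. By \ref{dual}, $\cC_0^k=\Sc_{(k^g)}\cQ$. The {\it augmentation} of $\cC^k$ is the map
$$\Sc_{(k^g)}\cQ\longrightarrow\Sc_{(k^g)}(\cO(1)^g)=\cO(kg)$$
induced by $\psi^*$.
\end{definition}

For $k=1$ the augmentation is, up to sign, exterior multiplication on $\bw^c\cE$ by the product of the columns of $\psi$. It kills the image of $\cC_1^1$, and its image is $\cI(g)$. By \ref{schur}(a) and \ref{dual}, there is a surjection of complexes $(\cC^1)^{\otimes k}\to\cC^k$ which is compatible with the augmentations. Hence
\begin{equation}\label{aug}
\dots\to\cC_1^k\to\cC_0^k\to\cI^k(kg)\to0
\end{equation}
is a complex, and it is exact at $\cI^k(kg)$.

\begin{lemma}\label{terms}
Assume Data~{\rm\ref{dataX}}.
\begin{enumerate}[\rm(a)]
\item For each partition $\beta$, the bundle $\Sc_\beta\cQ$ is $0$-regular, and $H^0(\Sc_\beta(\cO^f)(m))\to H^0((\Sc_\beta\cQ)(m))$ is onto for $0\le m$.
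\item Each $\cC_p^k(p)$ is $0$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\tau^*:\cO(-1)^h\to\cO^f$ is locally a split injection with cokernel $\cQ$. So $\Sc_\beta\tau^*$ resolves $\Sc_\beta\cQ$. Its term in position $p$ is a sum of copies of $\cO(-p)$, and Lemma~\ref{chase} applies.

(b) By \ref{schur}(b), $\cC_p^k(p)$ has a filtration whose quotients are sums of bundles $\Sc_\alpha\cE\otimes(\det\cQ)^k$ with $\alpha_1\le k$. By \ref{dual}, each of these has the form $\Sc_\beta\cQ$.
\end{proof}

\begin{proposition}\label{key}
Assume Data~{\rm\ref{dataX}}. Let $\Sigma$ be a finite set of closed points of $X$, and suppose that
$$c\min\{k,j(x)\}+1\le\depth\cO_{X,x}\quad\text{for all $x\notin\Sigma$ with $1\le j(x)$.}$$
\begin{enumerate}[\rm(a)]
\item At each $x\notin\Sigma$, the complex {\rm(\ref{aug})} is exact and $\pd(\cO/\cI^k)_x\le c\min\{k,j(x)\}+1$.
\item The sheaf $\cI^k(kg)$ is $0$-regular.
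\item For $0\le m$, every section of $\cI^k(kg+m)$ is a sum of products of a section of $\cO(m)$ with $k$ maximal minors of the matrix $\cO(-1)^g\to\cO^f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Over $\cO_{X,x}$ write $\psi=\psi_1\oplus\psi_2$, where $\psi_2$ is an isomorphism and $\psi_1$ is a $(c+j)\times j$ matrix, $j=j(x)$. By \ref{schur}(b) and (c), $\cC_x^k$ is the sum of a split exact complex and a free complex of length at most $c\min\{k,j\}$. If $j=0$, the latter is a single free module of rank one which maps onto $\cO(kg)_x$, so (\ref{aug}) is exact at $x$.

Suppose that $\dots\to\cC_0^k\to\cO(kg)$ fails to be acyclic at some $x\notin\Sigma$, and choose such an $x$ with $\dim\cO_{X,x}$ minimal. Then $1\le j(x)$ and the complex is acyclic on the punctured spectrum of $\cO_{X,x}$. Up to a split exact summand, its length is at most $c\min\{k,j(x)\}+1\le\depth\cO_{X,x}$. This contradicts the acyclicity lemma. The bound on the projective dimension follows.

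(b), (c) Apply Lemma~\ref{chase} to (\ref{aug}), using (a) and Lemma~\ref{terms}(b). This gives (b). Together with Lemma~\ref{terms}(a), it also shows that both maps
$$H^0(\Sc_{(k^g)}(\cO^f)(m))\to H^0(\cC_0^k(m))\to H^0(\cI^k(kg+m))$$
are onto. Finally, $\Sc_{(k^g)}(\mathbb Z^f)$ is a quotient of $(\bw^g\mathbb Z^f)^{\otimes k}$, whose standard basis is sent to the products of $k$ maximal minors.
\end{proof}

\section{The resolutions $\mathbb M^{k,\epsilon}$.}\label{resolutions}

Let $S$ be a Noetherian algebra over the generic ring $U$ of Data~\ref{dataA}, and let $y_1,\dots,y_f$ be coordinates on $\PP_S=\PP_S^{f-1}$. Let $\cK=\Omega(1)$ be the kernel of $[y_1\ \cdots\ y_f]:\cO^f\to\cO(1)$. The columns $A_l[y_1\ \cdots\ y_f]^{\rm t}$ define a map $\psi:\cO(-1)^g\to\cK$, and hence a complex $\cC^k$. The row $[T_1\ \cdots\ T_f]$ defines a map $\cK\to\cO$, and hence a Koszul complex $\bw^\bullet\cK$. Define
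$$\mathbb L_S=\RG\big(\PP_S,\ \bw^\bullet\cK\otimes\cC^k(-\epsilon)\big).$$
The complex inside is a bounded complex of vector bundles pulled back from $\PP_U$. Therefore
\begin{equation}\label{bc}
\mathbb L_S\simeq\mathbb L_U\otimes_U^{\mathbf L}S.
\end{equation}

\begin{lemma}\label{L}
If Data~{\rm\ref{dataA}} satisfy Hypothesis~{\rm\ref{hypA}}, then $\mathbb L_R\simeq I^k:\ft^\epsilon$.
\end{lemma}

\begin{proof}
On the chart $y_i=1$, the map $\cK\to\cO$ is given by the $f-1$ elements $T_l-y_lT_i$ with $l\ne i$. Together with $T_i$ they generate the extension of $\ft$, which has grade at least $f$. Where $T_i$ is invertible they are coordinates. So their Koszul complex is acyclic, $T_i$ is regular on the quotient, and the quotient is $R[\ft/T_i]$. Thus $\bw^\bullet\cK$ resolves $\cO_B$, where $B\subseteq\PP_R$ is the blowup of $\ft$, and
$$\mathbb L_R\simeq\RG(B,\cC^k(-\epsilon)|_B).$$

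We use the cohomology of $\bw^i\cK(m)=\Omega^i(i+m)$, which has the same form over every base ring. It vanishes in degrees greater than $i$ if $1-f\le m$, and it vanishes in all degrees if $m=0$ and $1\le i$. It follows that $H^0(\cO_B)=R$ and that $H^q(\cO_B(m))=0$ for $1\le q$ and $1-f\le m$. There is no cohomology above degree $f-1$, so $\cO_B$ is $0$-regular.

Identify $\cO_B(1)$ with $\ft\cO_B$ by sending $y_i$ to $T_i$. On the chart $\operatorname{Spec}R[\ft/T_i]$, the matrix of $\psi$ is $\Psi/T_i$. A point $x$ of this chart with $1\le j(x)$ contains $I_{g-j+1}(\Psi/T_i)$ for $j=\min\{k,j(x)\}$. So Proposition~\ref{key} applies to $X=B$, with $\Sigma$ empty. It shows that $\cC^k|_B$ resolves $\cI^k(kg)=I^k\cO_B$, that $\cI^k(kg-\epsilon)$ has no higher cohomology, and that $H^0(I^k\cO_B)=I^k$. This settles $\epsilon=0$.

The sheaf $\cI^k(kg-1)$ is the ideal $I^k\cO_B:\ft\cO_B$ of $\cO_B$. Its global sections are the $r\in R$ with $r\ft\subseteq H^0(I^k\cO_B)=I^k$. This settles $\epsilon=1$.
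\end{proof}

\begin{proof}[The proof of Theorem~{\rm\ref{A}}]
(a) The ring $U[\ft_U/T_i]$ is the polynomial ring on $T_i$, the $T_l/T_i$ with $l\ne i$, and the entries of the matrices $A_1,\dots,A_g$. Outside row $i$, the entries of $\Psi/T_i$ may be used as variables in place of the entries in column $i$ of these matrices. So $\Psi/T_i$ contains a generic $(f-1)\times g$ matrix, and $I_{g-j+1}(\Psi/T_i)$ has grade at least $j(c+j)$. Thus $U$ satisfies Hypothesis~\ref{hypA}. Lemma~\ref{L} and (\ref{bc}) give
$$(I_U^k:\ft_U^\epsilon)\otimes_U^{\mathbf L}R\simeq I^k:\ft^\epsilon.$$
Since finitely generated $U$-modules have finite free resolutions, (a) follows.

(b) Let $\mathbb M^{k,\epsilon}$ be obtained by tensoring $R$ with the minimal graded free resolution of $\mathbb Q\otimes(I_U^k:\ft_U^\epsilon)$ over $\mathbb Q\otimes U$. It resolves $I^k:\ft^\epsilon$ by (a). Make $\mathbb Q$ a $U$-algebra by sending all variables to zero. By (\ref{bc}), the module in position $n$ is $R\otimes H_n(\mathbb L_{\mathbb Q})$. On $\PP_{\mathbb Q}$ the complex $\bw^\bullet\cK\otimes\cC^k$ has zero differential, so
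$$H_n(\mathbb L_{\mathbb Q})=\bigoplus_{i+p-q=n}H^q\big(\PP_{\mathbb Q},\bw^i\cK\otimes\cC_p^k(-\epsilon)\big).$$
In characteristic zero the filtration of \ref{schur}(b) splits. The skew shape $(k^c)/\alpha$ is the shape $\nu$ rotated by a half turn, and $\det\cK^*=\cO(1)$. Hence
$$\cC_p^k=\bigoplus_{|\nu|=p}(\Sc_\alpha\cK)(k-p)\otimes\Sc_{\nu'}\mathbb Q^g,$$
with $\nu$ and $\alpha$ as in the statement. By Pieri's rule, $\bw^i\cK\otimes\Sc_\alpha\cK$ is the sum of the $\Sc_\gamma\cK$ with $\gamma$ as in (ii) and $|\gamma|-|\alpha|=i$. Bott's theorem \cite[Sect.~4.1]{W} says that $H^q((\Sc_\gamma\cK)(m))$ is $\Sc_\sigma\mathbb Q^f$ if $\sigma=(\gamma_1-1,\dots,\gamma_q-1,m+q,\gamma_{q+1},\dots,\gamma_{f-1})$ is non-increasing, and is zero otherwise. Take $m=k-\epsilon-|\nu|$.
\end{proof}

\begin{remark}\label{compare}
Let $\mathbb F$ be a free resolution of $U/I_U^k$ of length $\ell$. By Theorem~\ref{A} and the acyclicity lemma, $\mathbb F\otimes_UR$ resolves $R/I^k$ as soon as Hypothesis~\ref{hypA} holds for each $R_\fp$ of depth less than $\ell$. For $k=1$ one can take $\ell\le f$, by \cite{KPU}. The relevant primes then do not contain $\ft$, and one needs only $\delta\le\grade I$, as in \cite{KPU}.

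For $2\le k$, grade conditions in $R$ alone are not enough. Let $(g,f,k)=(2,5,2)$, let $R=\mathbb C[T_1,\dots,T_5]$, and let $A_1$ and $A_2$ have general linear entries. The count in Remark~\ref{rem}(b) gives $jc+1\le\grade I_{3-j}(\Psi)$ for $j=1,2$. But the triple $\nu=(2,0)$, $\gamma=(3,1,1,1)$, $q=1$ contributes to position $5$ of $\mathbb M^{2,0}$. The differentials have entries in $\ft$, so by the syzygy theorem this complex does not resolve an ideal of $R$.
\end{remark}

\section{The Betti numbers of $I^k$.}\label{betti}

In this section Data~\ref{dataB} are in force. They give Data~\ref{dataX} on $X=\PP^{N-1}_K$, and $\cI$ is the sheaf associated to $I$. If $({\rm H}_k)$ holds, then for $1\le j\le\min\{k,g\}$ the set $\{x\mid j\le j(x)\}$ has codimension at least $jc+1$ or is finite. So Proposition~\ref{key} applies for some $\Sigma$. If $({\rm H}_k^+)$ holds, then it applies with $\Sigma$ empty.

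\begin{proof}[The proof of Theorem~{\rm\ref{B}(a)} and {\rm(b)}]
(a) Proposition~\ref{key}(c) says that
$$I^k=\bigoplus_{0\le m}H^0(\cI^k(kg+m)),$$
and the right side is $\fm^{kg}\cap(I^k:\fm^\infty)$. It has a linear resolution by Proposition~\ref{key}(b).

(b) Let $t$ be the class of $\cO(1)$ in the Grothendieck ring of $X$. The class of the two-term complex $\psi$ is $f-ht-gt^{-1}$, so the class of $\bw^i\psi$ is $\phi_i(t)$. The characters of Schur and Weyl functors do not depend on the characteristic. Hence \ref{schur}(b) and the Jacobi-Trudi identity show that the class of $\Sc_{(k^c)}\psi$ is $\det[\phi_{c-i+j}(t)]$. Since $\det\cQ=\cO(h)$ and (\ref{aug}) is exact,
$$\chi(\cI^k(kg+m))=P_k(m).$$
For $-1\le m$ there is no higher cohomology, so $P_k(m)=h^0(\cI^k(kg+m))$. This gives the Hilbert function. The Betti numbers of a linear resolution are read from the identity $\sum_i(-1)^i\beta_is^i=(1-s)^N\sum_{0\le m}P_k(m)s^m$. By (a), the socle of $R/I^k$ lies in degree $kg-1$ and equals $H^0(\cI^k(kg-1))$.
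\end{proof}

The sign of $P_k(-1)$ is not apparent from its definition. The next lemma provides what is needed.

\begin{lemma}\label{socle}
In the vector case the following statements hold.
\begin{enumerate}[\rm(a)]
\item If $\delta=2$, then $P_k(-1)=0$ for all $k$.
\item If $\delta$ is even, $4\le\delta$, and $2\le g$, then $0<P_2(-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $c=1$, and $\cC_p^k(-1)$ is a sum of copies of $(\Sym^s\cE)(s-1)$, where $s=k-p$. The class of $\Sym^s\cE$ is $\dim[R]_s-t\dim[R]_{s-1}$. So the Euler characteristic of each copy is
$$\dim[R]_s\cdot\dim[R]_{s-1}-\dim[R]_{s-1}\cdot\dim[R]_s=0.$$

(b) The number $P_2(-1)$ depends only on $f$ and $g$. By Remark~\ref{rem}(b) and Theorem~\ref{B}(b), it is enough to find a non-zero form of degree $2g-1$ in $I^2:\fm$ when $K=\mathbb C$ and $\Psi$ is general. Let $\partial$ be the Koszul differential of $\tau$ on $\bw^\bullet R^f$. The columns of $\Psi$ are $\Psi_l=\partial\mu_l$, with $\mu_l\in\bw^2\mathbb C^f$. Define elements of $\bw^{f-1}R^f$ by
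$$\theta_1=\mu_1^{\delta/2}\wedge\Psi_2\wedge\Psi_3\wedge\dots\wedge\Psi_g\quad\text{and}\quad\theta_2=\mu_2^{\delta/2}\wedge\Psi_1\wedge\Psi_3\wedge\dots\wedge\Psi_g.$$
Then $\partial\theta_l=\pm\frac\delta2\,\mu_l^{\delta/2-1}\wedge\Psi_1\wedge\dots\wedge\Psi_g$ has coefficients in $I$. Identify $\bw^{f-1}R^f$ with $(R^f)^*$, so that $\theta_l$ is a row $[\theta_{l1}\ \cdots\ \theta_{lf}]$ of forms of degree $g-1$. Up to sign, the coefficients of $\partial\theta_l$ are those of $\tau\wedge\theta_l\in\bw^2(R^f)^*$, namely the $T_i\theta_{lj}-T_j\theta_{li}$. Therefore
$$T_i\,(\tau\wedge\theta_1\wedge\theta_2)=-(T_i\theta_1-\theta_{1i}\tau)\wedge(\tau\wedge\theta_2)$$
has coefficients in $I^2$ for each $i$. So the coefficients of $\tau\wedge\theta_1\wedge\theta_2$ are forms of degree $2g-1$ in $I^2:\fm$.

It remains to see that $\tau\wedge\theta_1\wedge\theta_2\ne0$ for one choice of the $\mu_l$, and hence for a general choice. Let $e_1,\dots,e_f$ be the standard basis and put $\mu_l=e_1\wedge e_{l+1}+\eta_l$. Here $\eta_1$ has maximal rank on the $\delta-2$ vectors $e_{g+2},\dots,e_{f-1}$, the element $\eta_2$ has maximal rank on $e_{g+3},\dots,e_f$, and the other $\eta_l$ are zero. At the point $(1,0,\dots,0)$ we have $\Psi_l=e_{l+1}$, and $\tau$, $\theta_1$, $\theta_2$ are non-zero multiples of $e_1^*$, $e_f^*$, $e_{g+2}^*$. These are independent because $g+2<f$.
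\end{proof}

\begin{proof}[The proof of Theorem~{\rm\ref{B}(c)} and {\rm(d)}]
(c) For $n\le k$ the ideal $I^n$ has a linear resolution. So $\Tor_i^R(I^n,K)$ is the kernel of the Koszul differential
$$\bw^i[R]_1\otimes[I^n]_{ng}\to\bw^{i-1}[R]_1\otimes[R]_{ng+1}.$$
Multiplication by a non-zero maximal minor embeds the kernel for $n$ in the kernel for $n+1$. Hence
$$\pd R/I\le\pd R/I^2\le\dots\le\pd R/I^k\le f.$$
By \cite[Thm.~2.5(d)]{KPU}, $\pd R/I$ is $f$ for $\delta$ odd and $f-1$ for $\delta$ even. So we may assume that $\delta$ is even and $2\le k$. If $g=1$, then $I$ is generated by linear forms and all of its powers have the same projective dimension. In general, (b) shows that $\pd R/I^n=f$ exactly when $P_n(-1)\ne0$, and Lemma~\ref{socle} settles the remaining cases.

(d) Let $\fp\ne\fm$ be an associated prime of $I^k$, let $x\in X$ be the corresponding point, and let $j=\min\{k,j(x)\}$. Proposition~\ref{key}(a) and the Auslander-Buchsbaum formula give $\hgt\fp\le jc+1$. Since $\fp$ contains $I_{g-j+1}(\Psi)$, the hypothesis forces $j=1$ and $\hgt\fp=\delta$. The ideal $I$ is not $\fm$-primary, because some non-trivial linear combination of $A_1$ and $A_2$ is singular over $\overline K$. So the unmixed part of $I^k$ is $I^k:\fm^\infty$, and $I^k$ is unmixed if and only if $\pd R/I^k<f$. Now apply (c).
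\end{proof}

\begin{example}
Consider the vector case with $(g,f)=(3,5)$, which includes the projected Veronese surface in $\PP^4$. Here $\sum_la_{2,l}t^l=3-15t+18t^2-5t^3$. The values of $P_2$ at $-1,0,1,2,3$ are $0,23,70,150,273$. If $({\rm H}_2^+)$ holds, then the minimal resolution of $I^2$ is
$$0\to R(-9)^7\to R(-8)^{30}\to R(-7)^{45}\to R(-6)^{23}.$$
For $(g,f)=(2,6)$ one finds $P_2(0)=63$ and $P_2(-1)=8$. This agrees with a direct count for the monomial ideal of three lines which span $\PP^5$.
\end{example}

\section{Two examples.}\label{examples}

Both examples belong to the vector case, with $K=\mathbb C$. In the first, $2c+1=N-1=7$ and $({\rm H}_2)$ fails by exactly one. Thus neither bound in $({\rm H}_k)$ can be lowered, and the hypothesis of \cite{KPU} does not by itself give linear powers.

\begin{proposition}
There is a matrix $\Psi$ with $(g,f)=(4,8)$, $\hgt I_4(\Psi)=4$, and $\hgt I_3(\Psi)=6$, such that $I^2$ does not have a linear resolution.
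\end{proposition}

\begin{proof}
Fix subspaces $V_2\subset V_6\subset V=\mathbb C^8$ of dimensions $2$ and $6$, and let $L\subset\PP^7$ be the line defined by $V_2$. Let $\mu_1,\dots,\mu_4$ be general among the alternating forms $\mu$ on $V$ with $\mu(V_2,V_6)=0$. Let $\Psi$ be the matrix whose columns at $v\in V$ are the $\mu_l(v,-)$.

As $\mu$ varies, $\mu(v,-)$ fills $(V/\mathbb Cv)^*$ if $v\notin V_6$, fills $(V/(V_2+\mathbb Cv))^*$ if $v\in V_6\setminus V_2$, and fills $(V/V_6)^*$ if $0\ne v\in V_2$. These spaces have dimensions $7$, $5$, $2$, and the corresponding strata of $\PP^7$ have dimensions $7$, $5$, $1$. The count of Remark~\ref{rem}(b), made on each stratum, shows that $\Psi$ drops rank in dimension at most $3$, that it has rank at least $3$ off $L$, and that it has rank exactly $2$ on $L$. This gives the two heights. It also shows that the kernel $\mathcal N$ of $\psi|_L$ is the kernel of a surjection $\cO_L(-1)^4\to\cO_L^2$. So $\det\mathcal N=\cO_L(-4)$.

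We claim that the scheme defined by $I_3(\Psi)$ is generically reduced. Fix $0\ne v\in V_2$. The tangent space at $v$ of the affine cone over this scheme consists of the $w\in V$ such that $\mu(w,V_6)=0$ for all $\mu$ in the pencil of forms in $\langle\mu_1,\dots,\mu_4\rangle$ which kill $v$. It is an open condition that this space be $V_2$. Choose coordinates $u_1,\dots,u_6$ on $V/V_2$ so that $V_6$ is given by $u_5=u_6=0$. The condition holds for the pencil spanned by $u_1\wedge u_2+u_3\wedge u_4$ and $u_1\wedge u_5+u_2\wedge u_6$. This proves the claim.

The complex $\cC^2$ has length $6$. It resolves $\cI^2(8)$ off $L$, by the local argument in Proposition~\ref{key}(a). As $L$ has codimension $6$, the complex is acyclic everywhere. Let $\mathcal H$ be its zeroth homology. There is an exact sequence
$$0\to\mathcal A\to\mathcal H\to\cI^2(8)\to0$$
with $\mathcal A$ supported on $L$. By Lemmas~\ref{chase} and \ref{terms}, $H^1(\mathcal H)=0$ and the image of $H^0(\mathcal H)$ is $[I^2]_8$. Hence $[H^0_\fm(R/I^2)]_8\cong H^1(\mathcal A)$. If $I^2$ had a linear resolution, this space would be zero. By Serre duality it now suffices to find a non-zero section of $\mathcal Ext^6(\mathcal A,\cO(-8))$.

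Let $\mathcal X=\mathcal Ext^6(\mathcal H,\cO(-8))$. Up to the twist by $\cO(-8)$, this is the cokernel of the dual of the last differential of $\cC^2$, and it vanishes off $L$. Near a point of $L$ we may replace $\psi$ by a $5\times2$ matrix $\psi_1$, using \ref{schur}(c). The last differential of $\Sc_{(2,2,2)}\psi_1$ is a single column which lists the ten entries of $\psi_1$, up to non-zero scalars. So $\mathcal X$ is locally isomorphic to $\cO/I_3(\Psi)\cO$. By the claim, the kernel of $\mathcal X\to\mathcal X|_L$ has finite length.

On $L$ the map $\psi$ has constant rank. By \ref{schur}(c), the kernel of the last differential of $\cC^2|_L$ is the subbundle $(\det\mathcal N)^3(2)=\cO_L(-10)$. Hence $\mathcal X|_L=\cO_L(2)$, and $\mathcal X$ has a section which is non-zero at the generic point of $L$. At that point $\cI^2$ has projective dimension at most $5$, so the map $\mathcal X\to\mathcal Ext^6(\mathcal A,\cO(-8))$ is injective there. The image of our section is therefore non-zero.
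\end{proof}

The second example answers the question in \cite[Ex.~4.4(c)]{KPU}. It should be compared with Theorem~\ref{B}(b), where the Betti numbers depend only on the numerical data.

\begin{proposition}
For $(g,f)=(3,6)$ and $\hgt I=3$, the unmixed part of $I$ can have five minimal generators, and it can have seven.
\end{proposition}

\begin{proof}
Let $\mathbb C^6$ have basis $x_i,y_i$, with $i\in\mathbb Z/3$. For $s\in\{1,2\}$, let $\Psi$ have columns $\partial\mu_i$, where
$$\mu_i=x_{i+1}\wedge y_{i+2}+s\,x_{i+2}\wedge y_{i+1}.$$
Write $\sum z_i\mu_i=\sum M_{ab}\,x_a\wedge y_b$. The $3\times3$ matrix $M$ has determinant $(1+s^3)z_0z_1z_2$ and principal $2\times2$ minors $-sz_i^2$. So the singular members of the net form a curve, and each has a kernel of dimension two. Thus $I$ defines a surface in $\PP^5$.

The resolution in \cite[Thm.~2.5(h), Def.~4.1, and Ex.~4.4(c)]{KPU} presents the unmixed part of $I$ as the cokernel of a map
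$$R(-3)^{18}\oplus R(-4)^{15}\to R(-2)^3\oplus R(-3)^{20}.$$
Up to sign, the constant part of this map is the multiplication $\mathbb C^6\otimes\langle\mu_0,\mu_1,\mu_2\rangle\to\bw^3\mathbb C^6$. The twelve products $x_j\wedge\mu_i$ and $y_j\wedge\mu_i$ with $j\ne i$ are non-zero multiples of distinct monomials with a repeated index. The other six are
$$x_i\wedge\mu_i=w_{i+2}-sw_{i+1}\quad\text{and}\quad y_i\wedge\mu_i=w'_{i+1}-sw'_{i+2},$$
where $w_l=x_{l+1}\wedge x_{l+2}\wedge y_l$ and $w_l'=x_l\wedge y_{l+1}\wedge y_{l+2}$. So the rank is $18$ for $s=2$ and $16$ for $s=1$. The number of minimal generators is $23$ minus this rank.
\end{proof}

\section{Application to the blowup algebras of $I$.}\label{blowup}

Throughout this section Data~\ref{dataB} and $({\rm H}_g^+)$ are in force. So $({\rm H}_k^+)$ holds and (\ref{aug}) is exact on $X=\PP^{N-1}$, for every $k$. We grade $\cR$ by $\cR_{(a,b)}=[I^b]_{bg+a}$.

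\begin{proof}[The proof of Theorem~{\rm\ref{C}(a)}]
Let $\cR'$ be the quotient of $R\otimes_K\cF$ by the ideal generated by the linear syzygies of $I$. Each $I^k$ is linearly presented, so it suffices to show that $\cR'_{(1,k)}\to\cR_{(1,k)}$ is injective. Let $G=\bw^gK^f$, whose basis indexes the maximal minors of $\Psi$. By the proof of Proposition~\ref{key}, the three maps
$$[R]_1\otimes G^{\otimes k}\to[R]_1\otimes\Sc_{(k^g)}K^f\to H^0(\cC_0^k(1))\to\cR_{(1,k)}$$
are onto. We show that the surjection $\rho:[R]_1\otimes G^{\otimes k}\to\cR'_{(1,k)}$ factors through each of them in turn.

The kernel of $G^{\otimes k}\to\Sc_{(k^g)}K^f$ is sent to zero in $[I^k]_{kg}\subseteq\cF$. So $\rho$ factors through the first map.

By Lemma~\ref{chase}(b), the kernel of the second map is the image of the sections of $(\Sc_{(k^g)}\tau^*)_1(1)$. This trivial bundle is a quotient of the trivial bundle $((\bw^g\tau^*)^{\otimes k})_1(1)$. Hence the kernel is spanned by products of $k-1$ elements of $G$ with an element of the kernel of $[R]_1\otimes G\to H^0(\cC_0^1(1))$. Such an element gives a linear syzygy of $I$. So $\rho$ factors through the second map.

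By Lemma~\ref{chase}(b) again, the kernel of the third map is the image of $H^0(\cC_1^k(1))$ under the differential $d$. By \ref{schur}(b) and \ref{dual}, the map $(\cC_0^1)^{\otimes(k-1)}\otimes\cC_1^1(1)\to\cC_1^k(1)$ is the sum of $g$ copies of the canonical surjection
$$(\bw^g\cQ)^{\otimes(k-1)}\otimes\bw^{g+1}\cQ\to\Sc_{(k^g,1)}\cQ.$$
Lemma~\ref{terms}(a) shows that all sections of the target come from $G^{\otimes(k-1)}\otimes\bw^{g+1}K^f$. So $H^0(\cC_1^k(1))$ is spanned by products $w_1\cdots w_{k-1}u$, with $w_i\in G$ and $u\in H^0(\cC_1^1(1))$. The differential of this product is $w_1\cdots w_{k-1}\,du$. Any lift of $du\in H^0(\cC_0^1(1))$ to $[R]_1\otimes G$ gives a linear syzygy of $I$. So $\rho$ factors through the third map.
\end{proof}

For the other assertions we describe the blowup of $\cI$. Let $\pi:Y\to X$ be the Grassmann bundle with tautological sequence $0\to\cU\to\pi^*\cE\to\cW\to0$, where $\cU$ has rank $g$ and $\cW$ has rank $c$. Let $Z\subseteq Y$ be the zero scheme of the composite $\cO(-1)^g\to\pi^*\cE\to\cW$. Put $\cD=\det\cU^*$ and $\cO_Z(a,b)=(\pi^*\cO(a)\otimes\cD^b)|_Z$. We set $\cI^b=\cO_X$ for $b\le0$.

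\begin{lemma}\label{Z}
\begin{enumerate}[\rm(a)]
\item The scheme $Z$ is an integral local complete intersection of dimension $N-1$. It is the biprojective spectrum of $\cR$, and $\omega_Z=\cO_Z(cg-N,-c)$.
\item If $-c\le b$, then $\pi_*\cO_Z(0,b)=\cI^b(bg)$ and the higher direct images vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variety $Y$ is smooth of dimension $N-1+cg$, and $Z$ is locally defined by $cg$ equations. So each component of $Z$ has dimension at least $N-1$. The fiber of $Z$ over $x$ is a Grassmannian of dimension $c\,j(x)$. By $({\rm H}_g^+)$, the part of $Z$ over $V(\cI)$ has dimension at most $N-2$. Over the complement of $V(\cI)$, the map $Z\to X$ is an isomorphism. Hence $Z$ is an irreducible, generically reduced local complete intersection, and so it is integral. Under the Pl\"ucker embedding it is the closure of the graph of the rational map given by the maximal minors of $\Psi$, which is the biprojective spectrum of $\cR$. We have $\omega_Y=\cD^{-c}\otimes(\det\cW)^{-g}(-N)$, and the normal bundle of $Z$ has determinant $(\det\cW)^g(cg)$. Adjunction gives $\omega_Z$.

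(b) We use Kempf's vanishing theorem \cite[II.4.5]{J}: for partitions $\alpha$ and $\beta$, the bundle $\Sc_\alpha\cW\otimes\Sc_\beta(\cU^*)$ has no higher direct images. We also use that $\pi_*\cD^b=\Sc_{(b^g)}\cQ$ for $0\le b$.

The bundle $\Sc_\beta(\cU^*)\otimes\cD^b$ has no higher direct images for any $-c\le b$. This is Kempf's theorem if $0\le\beta_g+b$. Otherwise $-c\le\beta_g+b\le-1$. In that case the bundle is the derived direct image of a line bundle on the scheme of flags $\cU_1\subset\dots\subset\cU_g$ in $\cE$. This line bundle has degree $\beta_g+b$ on the fibers $\PP^c$ of the map which forgets $\cU_g$, so all of its direct images on $X$ vanish.

The sheaf $\cO_Z$ has a Koszul resolution on $Y$. Up to a twist from $X$, the term in position $p$ is a sum of bundles
$$\mathcal T=\bw^{p_1}\cW^*\otimes\dots\otimes\bw^{p_g}\cW^*,\quad\text{with }p_1+\dots+p_g=p.$$
Each factor has a right resolution
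$$0\to\bw^s\cW^*\to\pi^*\bw^s\cQ\to\pi^*\bw^{s-1}\cQ\otimes\cU^*\to\dots\to\Sym^s(\cU^*)\to0.$$
A tensor product of symmetric powers of $\cU^*$ has a filtration by bundles $\Sc_\beta(\cU^*)$; see \cite[Sect.~2.3]{W}. It follows that
$$R^q\pi_*(\mathcal T\otimes\cD^b)=0\quad\text{for $p<q$ and $-c\le b$.}$$
This gives the vanishing of the higher direct images of $\cO_Z(0,b)$.

Let $1\le b$ and $1\le p$, say $1\le p_1$. Up to a twist from $X$ we have $\bw^{p_1}\cW^*\otimes\cD^b\cong\bw^{c-p_1}\cW\otimes\cD^{b-1}$. Resolve only the other factors of $\mathcal T$. Kempf's theorem then gives $R^q\pi_*(\mathcal T\otimes\cD^b)=0$ for $p-p_1<q$, and in particular for $q=p$. Therefore $\Sc_{(b^g)}\cQ=\pi_*\cD^b$ maps onto $\pi_*\cO_Z(0,b)$. On $Z$ the map $\psi$ factors through $\cU$, and its determinant embeds $\cO_Z(0,1)$ in $\cO_Z(g,0)$. Since $Z\to X$ is birational and $X$ is normal, $\pi_*\cO_Z=\cO_X$. So $\pi_*\cO_Z(0,b)$ is the image of the augmentation $\Sc_{(b^g)}\cQ\to\cO(bg)$, which is $\cI^b(bg)$.

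If $b\le0$, then $\pi_*\cO_Z(0,b)$ is torsion-free, contains $\cO(bg)$, and agrees with $\cO(bg)$ off $V(\cI)$. As $V(\cI)$ has codimension at least two, the two sheaves are equal.
\end{proof}

For $b<0$ put $n=-c-b$ and
$$E^q(a,b)=H^q\big(X,\ \cI^n(ng+cg-N-a)\big).$$
By Serre duality on $Z$ and Lemma~\ref{Z}, $E^q(a,b)$ is dual to $H^{N-1-q}(\cO_Z(a,b))$.

\begin{lemma}\label{E}
Let $b<0$ and $1\le q$. Then $E^q(a,b)=0$ if $a<0$, and also if $a=0$ and $N\le cg+q$.
\end{lemma}

\begin{proof}
If $n\le0$, then the sheaf is $\cO(-bg-a-N)$, whose degree exceeds $-N$. So let $1\le n$. By Proposition~\ref{key}(b), $E^q(a,b)=0$ whenever $N+a\le cg+q$. This proves the second assertion, and it proves the first when $N\le cg+2$. If $1\le h$, then
$$N=\hgt I_h(\tau)\le f-h+1=c+g+1\le cg+2.$$
If $h=0$, then $\cI^n(ng)$ is resolved by $\cC^n$, whose terms are sums of bundles $\cO(-p)$ with $p\le cg$. For $a<0$ these have no higher cohomology after the twist by $cg-N-a$.
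\end{proof}

\begin{proof}[The proof of Theorem~{\rm\ref{C}(b)}, {\rm(c)}, and {\rm(d)}]
Let $\fa$ and $\fb$ be the ideals of $\cR$ generated by $\cR_{(1,0)}$ and $\cR_{(0,1)}$, and let $\fM=\fa+\fb$. We use the Mayer-Vietoris sequence
$$\dots\to H^i_\fM(\cR)\to H^i_\fa(\cR)\oplus H^i_\fb(\cR)\to H^i_{\fa\cap\fb}(\cR)\to H^{i+1}_\fM(\cR)\to\cdots$$
and the exact triangle
$$\RG_{\fa\cap\fb}(\cR)_{(a,b)}\to\cR_{(a,b)}\to\RG(Z,\cO_Z(a,b))\to.$$

(b) Let $0\le a$. All powers of $I$ have linear resolutions, so $H^i_\fa(\cR)_{(a,b)}$, which is $[H^i_\fm(I^b)]_{bg+a}$ for $0\le b$, vanishes for all $i$ and $b$. We have $\RG_\fM=\RG_\fb\RG_\fa$, and $\fb$ is generated in degree $(0,1)$. So $H^i_\fM(\cR)_{(a,b)}=0$ for all $i$ and $b$ as well.

Let $a<0$. Then $\cR_{(a,b)}=0$ for all $b$, and hence $H^i_\fb(\cR)_{(a,b)}=0$. If $0\le b$, then the map $H^i_\fa(\cR)\to H^i_{\fa\cap\fb}(\cR)$ in degree $(a,b)$ is the natural map
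$$H^{i-1}(X,\cI^b(bg+a))\to H^{i-1}(Z,\cO_Z(a,b)).$$
It is an isomorphism for all $i$ by Lemma~\ref{Z}(b), so $H^i_\fM(\cR)_{(a,b)}=0$. If $b<0$, then $H^i_\fa(\cR)_{(a,b)}=0$ for all $i$, and $H^i_\fM(\cR)_{(a,b)}\cong H^{i-2}(\cO_Z(a,b))$. This is dual to $E^{N+1-i}(a,b)$, which vanishes for $i\le N$ by Lemma~\ref{E}.

Thus $H^i_\fM(\cR)=0$ for $i\le N$. Since $\dim\cR=N+1$, the ring $\cR$ is Cohen-Macaulay.

(c) We have seen that $H^i_\fa(\cR)$ and $H^i_\fM(\cR)$ vanish in degrees $(0,b)$. Hence
$$[H^i_{\cF_+}(\cF)]_b=H^i_\fb(\cR)_{(0,b)}\cong H^i_{\fa\cap\fb}(\cR)_{(0,b)}.$$
For $0\le b$ this is zero, because $\RG(Z,\cO_Z(0,b))=\cR_{(0,b)}$ by Lemma~\ref{Z}(b) and Proposition~\ref{key}. For $b<0$ it is $H^{i-1}(\cO_Z(0,b))$, which is dual to $E^{N-i}(0,b)$. If $N\le cg+1$, then Lemma~\ref{E} shows that $N\le\depth\cF$. As $\cF$ is a subalgebra of $R$, it is Cohen-Macaulay of dimension $N$.

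The space $E^0(0,-s)=H^0(\cI^{s-c}(sg-N))$ is zero for $sg<N$. If $N\le cg$, then it is non-zero for $s=\lceil N/g\rceil$, because then $s\le c$. So the $a$-invariant of $\cF$ is $-\lceil N/g\rceil$. When $K$ is infinite and $\cF$ is Cohen-Macaulay, the reduction number of $I$ is the sum of the dimension and the $a$-invariant of $\cF$.

(d) In the vector case $cg-N=(c-1)(g-1)-2$. So (c) applies unless $c=g=2$, or $g=1$, or $c=1$.

If $c=g=2$, then $N=5=cg+1$ and $\cF$ is Cohen-Macaulay of dimension $5$. Here $\delta$ is odd, so $E^0(0,-3)=H^0(\cI(1))\ne0$ by Theorem~\ref{B}(b) and (c). The $a$-invariant is again $-\lceil N/g\rceil$. If $g=1$, then $\cF$ is a polynomial ring. If $c=1$, then $N=cg+2$, and Lemma~\ref{E} gives $E^q(0,b)=0$ for $2\le q$. Moreover $E^0(0,b)=H^0(\cI^n(ng-2))=0$, because $0\le n$ and all powers of $I$ are saturated by Theorem~\ref{B}(c). So $H^i_{\cF_+}(\cF)=0$ for $i\ne N-1$, and $\cF$ is Cohen-Macaulay.
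\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW1} K.~Akin, D.~A.~Buchsbaum, and J.~Weyman, {\it Resolutions of determinantal ideals: the submaximal minors}, Adv. Math. {\bf39} (1981), 1--30.

\bibitem{ABW2} K.~Akin, D.~A.~Buchsbaum, and J.~Weyman, {\it Schur functors and Schur complexes}, Adv. Math. {\bf44} (1982), 207--278.

\bibitem{AT} M.~Allahverdi and A.~Tchernev, {\it Acyclicity of Schur complexes and torsion freeness of Schur modules}, J. Algebra {\bf535} (2019), 133--158.

\bibitem{BCV} W.~Bruns, A.~Conca, and M.~Varbaro, {\it Maximal minors and linear powers}, J. Reine Angew. Math. {\bf702} (2015), 41--53.

\bibitem{CP} M.~Cooper and E.~F.~Price III, {\it Bounding the degrees of the defining equations of Rees rings for certain determinantal and Pfaffian ideals}, arXiv:2104.13811.

\bibitem{EHL} L.~Ein, H.~T.~H\`a, and R.~Lazarsfeld, {\it Saturation bounds for smooth varieties}, arXiv:2104.01218.

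\bibitem{EH} D.~Eisenbud and C.~Huneke, {\it Cohen-Macaulay Rees algebras and their specialization}, J. Algebra {\bf81} (1983), 202--224.

\bibitem{GLP} L.~Gruson, R.~Lazarsfeld, and C.~Peskine, {\it On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. {\bf72} (1983), 491--506.

\bibitem{H} E.~Hyry, {\it The diagonal subring and the Cohen-Macaulay property of a multigraded ring}, Trans. Amer. Math. Soc. {\bf351} (1999), 2213--2232.

\bibitem{J} J.~C.~Jantzen, {\it Representations of algebraic groups}, second edition, American Mathematical Society, 2003.

\bibitem{KPU} A.~R.~Kustin, C.~Polini, and B.~Ulrich, {\it A matrix of linear forms which is annihilated by a vector of indeterminates}, J. Algebra {\bf469} (2017), 120--187. Statement numbers refer to arXiv:1505.05206.

\bibitem{KPU2} A.~R.~Kustin, C.~Polini, and B.~Ulrich, {\it The equations defining blowup algebras of height three Gorenstein ideals}, Algebra Number Theory {\bf11} (2017), 1489--1525.

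\bibitem{MNP} J.~C.~Migliore, U.~Nagel, and C.~Peterson, {\it Buchsbaum-Rim sheaves and their multiple sections}, J. Algebra {\bf219} (1999), 378--420.

\bibitem{MU} S.~Morey and B.~Ulrich, {\it Rees algebras of ideals with low codimension}, Proc. Amer. Math. Soc. {\bf124} (1996), 3653--3661.

\bibitem{RSWY} C.~Raicu, S.~V Sam, J.~Weyman, and F.~Yang, {\it Powers of binary forms and derived Hermite reciprocity}, arXiv:2602.15175.

\bibitem{W} J.~Weyman, {\it Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics {\bf149}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
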